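\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{{\cal T}}
\def\PV{{\cal P}}
\def\M{{\cal M}}
\def\HH{{\cal H}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\tr{{\mathsf t}}
\def\Sp{{\rm Sp}}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}
\begin{center}
{\LARGE\bf Eisenstein type series for Calabi-Yau varieties\\[2mm] at several arguments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati attached seven $q$-series to the mirror quintic family and proved that they are algebraically independent over $\C$. We prove a sharp Ax-Schanuel inequality for these series at any number of holomorphic arguments. It has no exceptions of Hecke type: near the cusp the arguments need only be distinct and non-constant. We also prove independence over the field of all meromorphic functions on the unit disc, and extend it to infinite sums of Lambert type. As a consequence, the generating series of the Gopakumar-Vafa invariants of the quintic in all genera, together with all their derivatives, are algebraically independent. In particular, the generating series of the instanton numbers satisfies no algebraic differential equation.
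\end{abstract}

\section{Introduction}
The Eisenstein series $E_2,E_4,E_6$ are algebraically independent, but relations appear as soon as several arguments are allowed, since $E_k(N\tau)$ is algebraic over $\C(E_2,E_4,E_6)$. These relations lie behind the Hecke operators. The Ax-Schanuel theorem of Pila and Tsimerman \cite{PT} says that modular relations are the only source of unexpected dependence. In this article we study the same question for Calabi-Yau varieties.

In \cite{Mo} Movasati introduced the system
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\dot t_0=\frac{1}{t_5}(\frac65t_0^5+\frac1{3125}t_0t_3-\frac15t_4)\\[2pt]
\dot t_1=\frac{1}{t_5}(-125t_0^6+t_0^4t_1+125t_0t_4+\frac1{3125}t_1t_3)\\[2pt]
\dot t_2=\frac{1}{t_5}(-1875t_0^7-\frac15t_0^5t_1+2t_0^4t_2+1875t_0^2t_4+\frac15t_1t_4+\frac2{3125}t_2t_3)\\[2pt]
\dot t_3=\frac{1}{t_5}(-3125t_0^8-\frac15t_0^5t_2+3t_0^4t_3+3125t_0^3t_4+\frac15t_2t_4+\frac3{3125}t_3^2)\\[2pt]
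\dot t_4=\frac{1}{t_5}(5t_0^4t_4+\frac1{625}t_3t_4)\\[2pt]
\dot t_5=\frac{t_6}{t_5}\\[2pt]
\dot t_6=-\frac{72}5t_0^8-\frac{24}{3125}t_0^4t_3-\frac35t_0^3t_4-\frac2{1953125}t_3^2+\frac{t_6}{t_5}(12t_0^4+\frac2{625}t_3),
\end{array}\right.
\end{equation}
where $\dot t=5Dt$ and $D=q\frac{d}{dq}$. It has a unique power series solution with $t_0=\frac15+24q+\cdots$, $t_4(0)=0$ and $t_5(0)\ne0$. He showed that this solution converges, that the Yukawa coupling of the mirror quintic belongs to the field
$$\T:=\C(t_0,\ldots,t_6),$$
and that $t_0,\ldots,t_6$ are algebraically independent over $\C$ \cite[Theorem 2]{Mo}. Let $\Delta$ be an open disc around $0$ on which the $t_i$ converge, and let
$$z(q)=t_4/t_0^5=5^5(q-770q^2+\cdots)$$
be the mirror map.

\begin{theo}\label{AS}
Let $\tau_1,\ldots,\tau_n$ be non-constant holomorphic functions on a domain of $\C^s$. Suppose that the $q_k=e^{2\pi i\tau_k}$ take values in $\Delta$ and that the functions $z(q_k)$ are pairwise distinct. Let $r$ be the rank of the Jacobian matrix of the $\tau_k$, and $\ell$ the dimension of their $\Q$-span modulo constants. Then
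$$\trdeg_\C\C\big(\tau_k,\,q_k,\,t_0(q_k),\ldots,t_6(q_k)\ :\ 1\le k\le n\big)\ \ge\ 7n+\ell+r.$$
\end{theo}

For small $\Delta$ the condition on $z(q_k)$ only says that the $q_k$ are distinct. If the $\tau_k$ are algebraic functions, or if the $q_k$ are, then $\C(\tau_k,q_k:k\le n)$ has transcendence degree at most $\ell+r$. In these cases equality holds, and the $7n$ functions $t_i(q_k)$ are algebraically independent over that field. For instance, if $f\in\T$ is not constant, $p$ is a prime and $(\alpha,\beta)\in\C^2\setminus\{0\}$, then
$$\alpha f(p\tau)+\beta\sum_{b=0}^{p-1}f\Big(\frac{\tau+b}{p}\Big)$$
is transcendental over $\T$. Thus $\T$ has no Hecke operators of the classical shape. The unsuccessful search for Hecke operators on Calabi-Yau modular forms is recalled in \cite{CEM}.

Next we enlarge the coefficient field and allow infinite sums. Let $\M$ be the field of all meromorphic functions on $|q|<1$. It contains $q$ and $E_2,E_4,E_6$. Let $\HH$ be the field generated over $\M$ by all $t_i(q^k)$, $k\ge1$. We call a sequence $c$ of complex numbers \emph{tame} if $\limsup|c(k)|^{1/k}\le1$, and for $f\in q\C[[q]]$ we put
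$$c*f:=\sum_{k\ge1}c(k)f(q^k).$$

\begin{theo}\label{lambert}
\begin{enumerate}
\item The series $t_i(\zeta q^k)$, where $0\le i\le6$, $k\ge1$ and $|\zeta|=1$, are algebraically independent over $\M$.
\item Let $f_1,\ldots,f_a\in\T\cap q\C[[q]]$ be linearly independent over $\C$. Let $c_1,\ldots,c_b$ be tame sequences which are linearly independent modulo finitely supported sequences. Then the $ab$ series $c_\beta*f_\alpha$ are algebraically independent over $\HH$.
\end{enumerate}
\end{theo}

The bound $1$ in the definition of tameness is optimal, see \S\ref{seclambert}.

Let $F_g=\sum_{d\ge1}N_{g,d}q^d$ be the genus $g$ Gromov-Witten series of the quintic threefold. The Gopakumar-Vafa series $B_g=\sum_{d\ge1}n_{g,d}q^d$ are defined by
\begin{equation}\label{gv}
\sum_{g\ge0}F_g(q)\lambda^{2g-2}=\sum_{g\ge0}\sum_{k\ge1}\frac1k\Big(2\sin\frac{k\lambda}2\Big)^{2g-2}B_g(q^k).
\end{equation}
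It is known that all the $D^3F_g$ lie in the single field $\T$, see \S\ref{secgv}. The $B_g$ behave in the opposite way.

\begin{theo}\label{bps}
The series $D^aB_g$, $a,g\ge0$, are algebraically independent over $\HH$. In particular, the generating series of the instanton numbers,
$$B_0=2875q+609250q^2+317206375q^3+\cdots,$$
satisfies no algebraic differential equation with coefficients meromorphic on the unit disc.
\end{theo}

These results come from a statement about periods, which holds for many other families. Put $\theta=z\frac d{dz}$, and let $L$ be a differential operator of order $m$ of one of the following kinds.
\begin{itemize}
\item[(H)] $L=\theta^m-z(\theta+a_1)\cdots(\theta+a_m)$, where $m\ge4$ and $0<a_1\le\cdots\le a_m<1$ are rational numbers with $a_i+a_{m+1-i}=1$.
\item[(CY)] $m=4$ and $L$ is the Picard-Fuchs operator of the holomorphic $3$-form of a smooth projective family of Calabi-Yau threefolds with $h^{21}=1$ over a Zariski open subset of $\mathbb P^1$, with monodromy Zariski dense in $\Sp(4,\C)$.
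\end{itemize}
Case (H) includes the fourteen hypergeometric Calabi-Yau operators of order four, and the Dwork family, $a_i=\frac{i}{m+1}$, in every dimension $m-1\ge3$. Let $G=\Sp(m,\C)$ for even $m$ and $G={\rm O}(m,\C)$ for odd $m$. Let $y$ be a row vector whose entries form a basis of solutions of $L$, and let $Y$ be the matrix with rows $y,\theta y,\ldots,\theta^{m-1}y$. Let $E$ be the field of meromorphic germs at a point of $\C^s$, with its partial derivatives $\partial_1,\ldots,\partial_s$.

\begin{theo}\label{periods}
There is a non-constant $I\in\C(z)$, depending only on $L$, with the following property. Let $\C\subset K\subset E$ be a field stable under all $\partial_i$. Let $z_1,\ldots,z_n,w_1,\ldots,w_\ell\in E$ be holomorphic, the $z_k$ taking values which are not singular for $L$. Suppose that the $I(z_k)$ are pairwise distinct, and that each $z_k$ and each $\exp(\sum b_jw_j)$, $b\in\Z^\ell\setminus\{0\}$, is transcendental over $K$. Then, for any choice of branches $Y(z_k)$,
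$$\trdeg_KK\big(z_k,\,Y(z_k),\,w_j,\,e^{w_j}\ :\ k\le n,\ j\le\ell\big)\ \ge\ n\dim G+\ell+r.$$
Here $r$ is the rank of the Jacobian matrix of the $z_k,w_j$ with respect to those $\partial_i$ which vanish on $K$. In case (H) one can take $I=z$, unless all $a_i=\frac12$, when one can take $I=z+\frac1z$.
\end{theo}

The restriction $m\geq4$ is needed, because the Dwork families with $m=2,3$ are modular and have infinitely many Hecke correspondences. A formula for $I$ in case (CY) is given in \S\ref{corII}.

Let us compare this with earlier work and describe the method. The case $n=1$ of Theorem \ref{AS} is essentially due to Zudilin \cite{Zu}, who determined the transcendence degree of the differential field generated by $\tau$, $q$ and the prepotential. General Ax-Schanuel theorems for periods were proved by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} and by Bakker and Tsimerman \cite{BT}. They hold outside certain special subvarieties. The work of Baldi, Klingler and Ullmo \cite{BKU} gives finiteness results for such subvarieties, but not a list of them. We determine them for the operators (H) in \S\ref{corI}, and bound them explicitly for (CY) in \S\ref{corII}. The idea of comparing two period maps at the cusp appears in Usui's generic Torelli theorem \cite{Us}. The argument of \S\ref{secperiods} follows the method of Ax \cite{Ax} and of \cite{BCFN}. We give it in full because we need an arbitrary differential base field. For Theorems \ref{lambert} and \ref{bps} we use base fields which detect the logarithmic singularity of $z(q)$ at the conifold point. We do not obtain an analogue of Nesterenko's theorem on values at individual points, see \S\ref{values}.

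\section{Monodromy}\label{secmon}
We have $Y'=AY$, where $A$ has entries in $\C(z)$, and the monodromy acts by $Y\mapsto YM$. The monodromy group is Zariski dense in $G$. In case (CY) this is assumed. In case (H) it follows from \cite[Theorem 6.5]{BH}. That theorem applies to a primitive hypergeometric group which is infinite modulo scalars and whose eigenvalues at $0$ and at $\infty$ are stable under inversion. It says that the closure is the symplectic or the orthogonal group, according as the monodromy at $1$ has determinant $1$ or $-1$. Here this determinant is $(-1)^m$, and the group is irreducible because $a_i\notin\Z$. It is primitive and infinite modulo scalars because every positive power of the monodromy at $0$ is a single unipotent Jordan block.

Write
$$G=\{M\mid MJM^\tr=J\},\qquad \g=\{X\mid XJ+JX^\tr=0\}.$$
The Lie algebra $\g$ is simple of type B or C, so all its automorphisms are conjugations by elements of $G$. The matrix
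$$S:=YJY^\tr$$
is single valued and of moderate growth. Hence it is rational in $z$. It satisfies $S'=AS+SA^\tr$.

\begin{lemm}\label{irred}
Let $V$ be a vector space of matrices over $\overline{\C(z)}$ which is contained in $\{X\mid XS+SX^\tr=0\}$ and stable under $X\mapsto X'-[A,X]$. Then $\dim V$ is $0$ or $\dim\g$.
\end{lemm}
\begin{proof}
The span of $Y^{-1}VY$ over the meromorphic germs at a general point is stable under $\frac d{dz}$. It is therefore spanned by a complex subspace of $\g$. A basis of $V$ has finitely many branches, so this subspace is invariant under a subgroup of finite index of the monodromy group. By density it is an ideal of $\g$.
\end{proof}

We call a non-constant algebraic function $\phi(z)$ a \emph{correspondence} of $L$ if there is an invertible matrix $R$ of algebraic functions such that
\begin{equation}\label{cor}
R'=\phi'A(\phi)R-RA.
\end{equation}
In this case the rows of $RY$ are $(\theta^au)(\phi)$, $0\le a<m$, for some basis of solutions $u$. In the next two sections we show that every correspondence satisfies $I(\phi)=I(z)$.

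\section{Correspondences, I}\label{corI}
Let $L$ be of kind (H). We recall its local solutions, see \cite[\S2]{BH}. At $0$ a basis is given by
$$\sum_{b=0}^{m-1}\psi_b\epsilon^b=\sum_{j\ge0}\gamma_j(\epsilon)z^{j+\epsilon}+O(\epsilon^m),\qquad \gamma_j(\epsilon)=\prod_{i=1}^m\frac{(a_i+\epsilon)_j}{(1+\epsilon)_j}.$$
At $1$ the exponents are $0,1,\ldots,m-2$ and $\frac m2-1$, and the monodromy is a pseudo-reflection. So every solution has the form
$$f_1+(1-z)^{\frac m2-1}f_2\quad(m\text{ odd}),\qquad f_1+(1-z)^{\frac m2-1}\log(1-z)f_2\quad(m\text{ even}),$$
with $f_1,f_2$ holomorphic. At $\infty$ every solution is a series in the monomials $z^{-a_i-j}\log^kz$, where $j\ge0$ and $k$ is less than the multiplicity of $a_i$. Put
$$T=\frac{\psi_1}{\psi_0}=\log z+O(z),\qquad \Phi=\frac{\psi_2}{\psi_0}-\frac12T^2.$$

\begin{lemm}\label{coord}
The function $\Phi$ is holomorphic at $0$ and has a simple zero there.
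\end{lemm}
\begin{proof}
It is the coefficient of $\epsilon^2$ in $\log\sum_j\gamma_j(\epsilon)z^j$. So it is holomorphic, $\Phi(0)=0$, and $\Phi'(0)$ is the coefficient of $\epsilon^2$ in
$$\gamma_1(\epsilon)=a_1\cdots a_m\prod_i\Big(1+\frac{x_i\epsilon}{1+\epsilon}\Big),\qquad x_i=\frac{1-a_i}{a_i}>0.$$
This coefficient is $\frac12a_1\cdots a_m\sum_ix_i\big(\sum_{j\ne i}x_j-2\big)$. We have $x_jx_{m+1-j}=1$ and $m\ge4$. Hence each sum $\sum_{j\ne i}x_j$ contains two reciprocal terms and at least one more, and so it exceeds $2$.
\end{proof}

\begin{prop}\label{rigid}
If $\phi$ is a correspondence of $L$, then either $\phi=z$, or all $a_i=\frac12$ and $\phi=1/z$.
\end{prop}
\begin{proof}
Put $z_1=z$ and $z_2=\phi$. Let $C$ be a compact Riemann surface on which $\sqrt{z_k}$, $\sqrt{1-z_k}$ and the entries of $R$ are meromorphic. For row vectors write $\langle v,w\rangle=vJw^\tr$. The functions $\langle(\theta^au)(z_2),(\theta^by)(z_1)\rangle$, $0\le a,b<m$, are the entries of $RYJY^\tr=RS$. Hence they are meromorphic on $C$.

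\emph{Step 1.} Define operators $P_b$ of order $b$, for $0\le b\le\frac{m-1}2$, by
$$P_b=\theta^b\quad\text{if }b\le\tfrac m2-1,\qquad P_b=\sqrt{1-z}\,\prod_{i=1}^b(\theta+a_i)\quad\text{if }b=\tfrac{m-1}2.$$
The second case occurs only for odd $m$. For every solution $f$, the function $P_bf$ grows at most like a power of the logarithm, in sectors, at every point of $\mathbb P^1$. This is read off from the local solutions. For $b=\frac{m-1}2$ at $\infty$, note that the product kills all the terms $z^{-a_i}\log^kz$ with $a_i<\frac12$. Moreover, for $b\le\frac m2-1$ the function $P_bf$ decays like a power of $z$ at $\infty$.

It follows that $\langle(P_au)(z_2),(P_by)(z_1)\rangle$ has no pole on $C$, and so it is constant. If $a+b\le m-2$, then one of $a,b$ is at most $\frac m2-1$. Looking at a pole of $z_2$ or of $z_1$ respectively, we see that the constant is $0$.

\emph{Step 2.} Let $\delta$ be the derivation with respect to a local coordinate on $C$, and put $c_{ab}=\langle\delta^a(u(z_2)),\delta^b(y(z_1))\rangle$. We show by induction on $e=a+b$ that $c_{ab}=0$ for $e\le m-2$. By the induction hypothesis and $\delta c_{ab}=c_{a+1,b}+c_{a,b+1}$, all $c_{ab}$ with $a+b=e$ agree up to sign. Again by the induction hypothesis, the one with $a=\lfloor e/2\rfloor$, $b=\lceil e/2\rceil$ is a multiple of $\langle(P_au)(z_2),(P_by)(z_1)\rangle$, which is zero.

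Thus $u(z_2)$ is orthogonal to the hyperplane spanned by $\delta^b(y(z_1))$, $b\le m-2$. The case $\phi=z$, $R=1$ shows that $y(z_1)$ is orthogonal to it too. Therefore
\begin{equation}\label{prop}
u(z_2)=\lambda\,y(z_1),
\end{equation}
where $\lambda$ is the first entry of $R$. In particular $\lambda$ is meromorphic on $C$.

\emph{Step 3.} Let $x$ be a local coordinate on $C$ centred at a zero of $z_1$. By (\ref{prop}), the monodromy of $u(z_2)$ around $x=0$ is a single Jordan block. It is also a power of the local monodromy of $L$ at $z_2(0)$. Hence either $z_2(0)=0$, or $z_2(0)=\infty$ and all $a_i$ are equal. In the second case all $a_i=\frac12$, and $f(z)\mapsto z^{-1/2}f(1/z)$ preserves the space of solutions. We may then replace $z_2$ by $1/z_2$ in (\ref{prop}), changing $u$ and $\lambda$. So assume $z_2(0)=0$. We have to prove $z_1=z_2$.

Let $e_k$ be the order of $z_k$ at $x=0$. The function $\psi_b(z_k)$ is a polynomial of degree exactly $b$ in $\log x$, with holomorphic coefficients. By (\ref{prop}), $\psi_b(z_2)/\lambda$ is therefore a linear combination of $\psi_0(z_1),\ldots,\psi_b(z_1)$. Put $T_k=T(z_k)$. The cases $b=0,1,2$ give
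$$T_2=\mu T_1+\nu,\qquad \tfrac12T_2^2+\Phi(z_2)=\kappa\big(\tfrac12T_1^2+\Phi(z_1)\big)+\kappa_1T_1+\kappa_0,$$
with constant coefficients and $\mu=e_2/e_1$. Since $T_1$ is transcendental over the meromorphic germs at $x=0$, we may compare powers of $T_1$. We find that $\kappa=\mu^2$ and that $\Phi(z_2)-\mu^2\Phi(z_1)$ is constant. The constant is $0$, by evaluation at $x=0$. Lemma \ref{coord} now gives $e_1=e_2$, so that $\mu=1$. Since $\Phi$ is injective near $0$, we get $z_1=z_2$.
\end{proof}

\section{Correspondences, II}\label{corII}
Let $L$ be of kind (CY). We use its classical projective invariants, which also appear in \cite[\S4]{Zu}. The operator is self-dual, by Griffiths transversality. After we multiply the solutions by an algebraic function so as to remove the term of order three, it therefore takes the normal form
$$\partial^4+10p\,\partial^2+10p'\partial+3p''+9p^2+v,\qquad \partial=\tfrac d{dz},\quad p,v\in\C(z).$$
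Without the term $v$ this is the symmetric cube of $\partial^2+p$. So $v\ne0$, by the density of the monodromy group. A change of variable $\phi$, with $f\mapsto(\phi')^{-3/2}f(\phi)$, replaces $p$ and $v$ by
$$p(\phi)(\phi')^2+\tfrac12\{\phi,z\}\qquad\text{and}\qquad v(\phi)(\phi')^4,$$
where $\{\phi,z\}$ is the Schwarzian derivative. By the chain rule for the Schwarzian, it replaces the rational function
$$I:=\frac{\big(p-\frac12\{\xi,z\}\big)^2}{v},\qquad \xi=\int v^{1/4}dz,$$
by $I(\phi)$.

\begin{prop}\label{rigidCY}
The function $I$ is not constant, and $I(\phi)=I(z)$ for every correspondence $\phi$ of $L$.
\end{prop}
\begin{proof}
In the coordinate $\xi$ we have $v=1$ and $p^2=I$. If $I$ were constant, the equation would have constant coefficients in $\xi$. All solutions of $L$ would then be Liouvillian, which is impossible for the Galois group $\Sp(4,\C)$.

By (\ref{cor}), $R$ is a flat isomorphism between the pull-backs under $\phi$ and $z$ of the variation of Hodge structure $H^3$, over some algebraic curve. Both local systems are irreducible, so the flat homomorphisms between them form a line. By the theorem of the fixed part \cite[Theorem 7.22]{Sc}, this line is a rational sub-Hodge structure of weight $0$ in each fibre. Hence it has type $(0,0)$, and $R$ preserves $F^3$. This means that (\ref{prop}) holds. So $L$ and its pull-back under $\phi$ have the same normal form, and $I(\phi)=I(z)$.
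\end{proof}

\section{Proof of Theorem \ref{periods}}\label{secperiods}
In this section $d$ is the K\"ahler differential, with values in $\Omega_{E/K}$. Recall that $df\in\sum_jE\,df_j$ if and only if $f$ is algebraic over $K(f_1,f_2,\ldots)$.

We will transfer identities to $\overline{\C(z)}$ in the following way. Let $\C\subset K'\subset E$ be a field and let $x\in E$ be transcendental over $K'$. Let $k_0\subset\C$ be the field generated by the coefficients of $A$, $S$ and $I$. Finitely many elements algebraic over $K'(x)$ are algebraic over $k_1(x)$, for some finitely generated extension $k_1\subset K'$ of $k_0$. A $k_0$-embedding $k_1\to\C$ extends to an embedding $\overline{k_1(x)}\to\overline{\C(z)}$ with $x\mapsto z$. It carries the quotient $df/dx$, taken in $\Omega_{E/K'}$, to the derivative of the image of $f$.

\emph{Step 1.} Put $Y_k=Y(z_k)$ and $\alpha_k=A(z_k)dz_k$. Define forms $\omega_k$ and $\eta_j$ by
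$$dY_k=\alpha_kY_k+Y_k\omega_k,\qquad \eta_j=e^{-w_j}d(e^{w_j})-dw_j.$$
Differentiating $Y_kJY_k^\tr=S(z_k)$ gives $\omega_kJ+J\omega_k^\tr=0$. So $\omega=(\omega_1,\ldots,\omega_n,\eta_1,\ldots,\eta_\ell)$ has values in the Lie algebra $\g^n\oplus\C^\ell$. Since $d\alpha_k=\alpha_k\wedge\alpha_k=0$, we have
\begin{equation}\label{mc}
d\omega_k=-\omega_k\wedge\omega_k,\qquad d\eta_j=0.
\end{equation}
These definitions and identities hold already in $\Omega_{E/\C}$. There the contraction of $\omega$ with $\partial_i$ is zero, by the chain rule. By (\ref{mc}) and Cartan's formula, the Lie derivative of $\omega$ along $\partial_i$ is zero too. Since $\partial_iK\subset K$, the Lie derivative descends to $\Omega_{E/K}$.

Let $\h\subset\g^n\oplus\C^\ell$ be the smallest complex subspace with $\omega\in\h\otimes_\C\Omega_{E/K}$. Write $\omega=\sum X_a\otimes\omega^a$ in a basis $X_a$ of $\h$. The $\omega^a$ are linearly independent over $\C$. They are also independent over $E$. Indeed, take a shortest relation with one coefficient equal to $1$. Applying the Lie derivatives, we see that all its coefficients are constant. By (\ref{mc}),
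$$\sum_{a<b}[X_a,X_b]\otimes\omega^a\wedge\omega^b=-\sum_aX_a\otimes d\omega^a.$$
The forms $\omega^a\wedge\omega^b$ are independent, and so $\h$ is a Lie subalgebra.

Let $F$ be the field in the theorem. The space $E\,dF\subset\Omega_{E/K}$ has dimension $\trdeg_KF$. Contraction with the $\partial_i$ which vanish on $K$ is a linear map of rank at least $r$ on this space, and its kernel contains the $\omega^a$. Hence $\trdeg_KF\ge\dim\h+r$. It remains to prove that $\h=\g^n\oplus\C^\ell$.

\emph{Step 2. Each projection $\pi_k:\h\to\g$ is onto.} Otherwise its image lies in a subalgebra $\mathfrak p$ with $0\ne\mathfrak p\ne\g$. Put $V=Y_k(E\otimes\mathfrak p)Y_k^{-1}$. Its elements $v$ satisfy $vS(z_k)+S(z_k)v^\tr=0$. For $X\in\mathfrak p$ we have
$$d(Y_kXY_k^{-1})-[\alpha_k,Y_kXY_k^{-1}]=Y_k[\omega_k,X]Y_k^{-1}\in V\otimes\Omega_{E/K}.$$
So the reduced echelon basis $v_1,v_2,\ldots$ of $V\subset E^{m^2}$ satisfies $dv_a-[\alpha_k,v_a]=\sum_b\beta_{ab}v_b$ for some forms $\beta_{ab}$. The pivot entries show that $\beta_{ab}\in E\,dz_k$. Hence all entries of $dv_a$ lie in $E\,dz_k$, and the entries of $v_a$ are algebraic over $K(z_k)$. After transfer to $\overline{\C(z)}$, the span of the $v_a$ contradicts Lemma \ref{irred}.

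\emph{Step 3. The kernels of the $\pi_k$ are pairwise distinct.} Suppose that $\pi_1$ and $\pi_2$ have the same kernel. Then they differ by an automorphism of $\g$, so $\omega_2=M\omega_1M^{-1}$ for some $M\in G$. The matrix $R=Y_2MY_1^{-1}$ satisfies
$$dR=\alpha_2R-R\alpha_1,$$
and its entries are algebraic over $K(z_1,z_2)$. If $z_2$ is transcendental over $K'=K(z_1)$, we transfer with $x=z_2$ and obtain an invertible algebraic solution of $R'=AR$. This is impossible, since the monodromy group is infinite. Otherwise we transfer with $K'=K$ and $x=z_1$. The image $\phi$ of $z_2$ is not constant, since $dz_2\ne0$, and (\ref{cor}) holds. Proposition \ref{rigid} or \ref{rigidCY} gives $I(z_1)=I(z_2)$, contrary to the hypothesis.

\emph{Step 4.} The kernels are distinct maximal ideals, so $\pi_k(\ker\pi_j)=\g$ for $j\ne k$. The iterated bracket of the $\ker\pi_j$, $j\ne k$, lies in their intersection, and $\pi_k$ still maps it onto $\g$. Hence $\h\to\g^n$ is onto, and $[\h,\h]=\g^n\oplus0$.

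Finally, $\h\to\C^\ell$ is onto because the $\eta_j$ are linearly independent over $\C$. To see this, write the coefficients of a non-trivial relation in a $\Z$-basis $c_1,c_2,\ldots$ of the group which they generate. The relation becomes $\sum c_a\,du_a/u_a=dv$, where each $u_a$ is a non-trivial monomial in the $e^{w_j}$. By \cite[Proposition 4]{Ro}, such a relation with $\Q$-linearly independent $c_a\in K$ forces all $u_a$ to be algebraic over $K$. This contradicts the hypothesis. \qed

\section{Proof of Theorem \ref{AS}}\label{secAS}
From now on $L$ is the operator (H) with $m=4$ and $a_i=i/5$. From \cite[Theorem 3 and \S12]{Mo} we take the identities
\begin{equation}\label{dict}
t_0=\tfrac15\psi_0(z),\qquad t_4=zt_0^5,\qquad q=5^{-5}e^{T(z)}.
\end{equation}
Let $\PV=\C(z,Y)$. This is a Picard-Vessiot extension of $\C(z)$ with group $\Sp(4,\C)$, and it is stable under $D=(\theta T)^{-1}\theta$.

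\begin{lemm}\label{three}
The field $\T$ is a subfield of $\PV$ stable under $\theta$, and $\trdeg_{\T(T)}\PV\le3$.
\end{lemm}
\begin{proof}
By (\ref{dict}) we have $t_0,t_4\in\PV$. The system (\ref{ode}) gives $\dot z/z=(t_4-t_0^5)/(t_0t_5)$, so $t_5\in\PV$. The equations for $\dot t_0,\dot t_3,\dot t_2,\dot t_5$ can then be solved in turn for $t_3,t_2,t_1,t_6$. Thus $\T\subset\PV$. The field $\T$ is stable under $D$ and contains $\theta T=z/Dz$, so it is stable under $\theta$.

Now $\T(T)$ is a differential field containing $z$, $\psi_0$ and $\psi_1$. The Galois group of $\PV$ over it fixes two linearly independent solutions. By Witt's theorem, the orbit of such a pair under $\Sp(4,\C)$ has dimension $7$. Its stabilizer therefore has dimension $3$.
\end{proof}

Let $E$ be the field of germs at a general point of the domain in Theorem \ref{AS}, and put $z_k=z(q_k)$. Continue $Y(z(q))$ analytically inside $\Delta$, avoiding the discrete set where $z\in\{0,1,\infty\}$, and substitute $q=q_k$. Since $q_k$ is not constant, this gives an isomorphism $\PV\to\C(z_k,Y(z_k))$. It maps $\T(T)$ onto $\C(\tau_k,t_0(q_k),\ldots,t_6(q_k))$. By Lemma \ref{three}, passing from the fields $\C(z_k,Y(z_k))$ to these subfields lowers the total transcendence degree by at most $3n$.

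Apply Theorem \ref{periods} with $K=\C$. For the $w_j$ take $\ell$ of the functions $2\pi i\tau_k$ which are $\Q$-linearly independent modulo constants. We get the lower bound $10n+\ell+r-3n$, as claimed. \qed

\medskip
The same argument, with $\ell=0$ and a general $K$, proves the following.

\begin{prop}\label{relative}
Let $\tau_k,q_k$ be as in Theorem \ref{AS}. Let $\C\subset K\subset E$ be a field which is stable under all $\partial_i$ and contains the $\tau_k$. If each $z(q_k)$ is transcendental over $K$, then the $7n$ functions $t_i(q_k)$ are algebraically independent over $K$.
\end{prop}

\section{The conifold point}
The behaviour of $q(z)$ at $z=1$ was studied by Krattenthaler and Rivoal \cite{KR}. The part which we need has a short proof.

\begin{lemm}\label{conifold}
There is $0<\rho<1$ such that $z(q)$ continues analytically along $(0,\rho)$, with values in $(0,1)$, and is not algebraic over the field of meromorphic germs at $\rho$.
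\end{lemm}
\begin{proof}
We have $\psi_0=\sum\gamma_jz^j$ and $\psi_1=\psi_0\log z+\sum\gamma_jh_jz^j$, where
$$\gamma_j=\frac{(5j)!}{5^{5j}j!^5},\qquad h_j=\sum_{k=0}^{j-1}\sum_{i=1}^4\Big(\frac1{k+i/5}-\frac1{k+1}\Big)=5\sum_{k=j+1}^{5j}\frac1k.$$
The sequence $h_j$ increases strictly to $5\log5$, and $j^2\gamma_j$ has a positive limit by Stirling's formula. For $0<z\le1$ put $p_j=\gamma_jz^j/\psi_0(z)$ and $h(z)=\sum p_jh_j$. Then $\sum p_j=1$ and $T=\log z+h$. For $z<1$,
$$\theta T=1+\sum_jjp_j(h_j-h)=1+\sum_{k<j}p_kp_j(j-k)(h_j-h_k)\ge1.$$
So $q(z)$ is an analytic diffeomorphism from $(0,1)$ onto $(0,\rho)$, where $\rho=5^{-5}e^{h(1)}$. Since $h(1)<5\log5$, we have $\rho<1$. For the same reason, the first expression for $\theta T$ is asymptotic to a positive multiple of $\log\frac1{1-z}$ as $z\to1$. Integrating, we get
$$\rho-q\sim c\,(1-z)\log\frac1{1-z},\qquad c>0.$$
Hence $1-z$ is not asymptotic to a constant times a power of $\rho-q$. So it has no Puiseux expansion at $\rho$.
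\end{proof}

\section{Proof of Theorem \ref{lambert}}\label{seclambert}
It is enough to treat finitely many series at a time. Let $E$ be the field of meromorphic germs at a small real point $q_0>0$ inside their discs of convergence. For $N\ge1$, let $K_N\subset E$ be the field of germs which continue meromorphically along the interval $[q_0,\rho^{1/(N+1)})$. It is a differential field containing $\M$ and $\log q$. By Lemma \ref{conifold} and the inclusion $\T\subset\PV$:
\begin{itemize}
\item[(i)] if $k\le N$, then $z(q^k)$ is transcendental over $K_N$;
\item[(ii)] if $k>N$, then $f(q^k)\in K_N$ for all $f\in\T$.
\end{itemize}

By (i) and a rotation of the disc, each series $z(\zeta q^k)$ is transcendental over $\M$. It remains so over $\M(\log q)$, because $\log q$ is transcendental over the meromorphic germs at $0$. These series have distinct leading terms. Proposition \ref{relative} with $K=\M(\log q)$ proves the first part.

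For the second part, fix $N_0$. It suffices to prove independence over $\M(t_i(q^k):k\le N_0)$. Regard the $f_\alpha$ as rational functions on $\C^7$. They are linearly independent modulo constants, since their $q$-expansions vanish at $0$. So there are points $p_1,\ldots,p_a\in\C^7$ at which $f=(f_1,\ldots,f_a)$ is regular, such that the images of the differentials $df(p_j)$ together span $\C^a$.

Every tail of the sequence of vectors $c(k)=(c_1(k),\ldots,c_b(k))$ spans $\C^b$. So for large $N$ there are disjoint subsets $\Lambda_1,\ldots,\Lambda_a$ of $\{N_0+1,\ldots,N\}$ such that, for each $j$, the vectors $c(k)$, $k\in\Lambda_j$, span $\C^b$. Consider the rational map
$$\Psi:(\C^7)^{N-N_0}\dashrightarrow\C^b\otimes\C^a,\qquad (x_k)\mapsto\sum_{N_0<k\le N}c(k)\otimes f(x_k).$$
Its differential is surjective at a regular point with $x_k=p_j$ for $k\in\Lambda_j$. Hence its $ab$ components are algebraically independent.

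By (i) and Proposition \ref{relative}, the $t_i(q^k)$ with $k\le N$ are algebraically independent over $K_N$. Substituting those with $k>N_0$ into $\Psi$, we find that the sums
$$\sum_{N_0<k\le N}c_\beta(k)f_\alpha(q^k)$$
are algebraically independent over $K'=K_N(t_i(q^k):k\le N_0)$. We claim that they differ from $c_\beta*f_\alpha$ by elements of $K'$. The terms with $k\le N_0$ lie in $K'$, and by (ii) so does each term with $k>N$. For all large $k$, the function $f_\alpha(q^k)$ is holomorphic and $O(|q|^k)$ on the disc $|q|<\rho^{1/(N+1)}$, uniformly in $k$. Since $c_\beta$ is tame, the sum over these $k$ is holomorphic on that disc, and so lies in $K_N$. This proves the claim and the theorem. \qed

\medskip
We now show that tameness cannot be weakened. Write $t_4=q+\sum_{j\ge2}t_{4,j}q^j$. On a small disc, the equation
$$\varphi(q)+\sum_{j\ge2}t_{4,j}\,\varphi(q^j)=q$$
has a holomorphic solution with $\varphi(0)=0$, by the Schwarz lemma and the contraction principle. Define $c$ by $\sum c(k)q^k=\varphi(q^N)$. Then $c*t_4=q^N\in\M$, so $c$ has infinite support by the first part of the theorem. For any $\varepsilon>0$ we have $\limsup|c(k)|^{1/k}\le1+\varepsilon$ once $N$ is large.

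\section{Proof of Theorem \ref{bps}}\label{secgv}
Let ${\cal Y}\subset\T$ be the field generated over $\C$ by $z$ and by $\theta^jT$, $\theta^j\psi_0/\psi_0$ for $j\ge1$. It is stable under $D$. We use the following results:
$$5+D^3F_0=\frac5{(1-z)\psi_0^2(\theta T)^3},\qquad DF_1\in{\cal Y},\qquad DF_g\in\psi_0^{2g-2}{\cal Y}\quad(g\ge2).$$
The first is the mirror theorem \cite{Gi,LLY}. The second follows from Zinger's formula \cite[Theorem 1]{Zi}. The third follows from the polynomial structure predicted by Yamaguchi and Yau and proved by Chang, Guo and Li \cite{CGL}. The spaces $\psi_0^{2g-2}{\cal Y}$ are stable under $D$, so
\begin{equation}\label{weight}
D^aF_g\in\psi_0^{2g-2}{\cal Y}\subset\T\qquad(g\ge0,\ a\ge4).
\end{equation}
A general quintic contains $2875$ lines, each with normal bundle ${\cal O}(-1)^2$. So \cite[Theorem 3]{FP} gives $\sum_gN_{g,1}\lambda^{2g-2}=2875\,(2\sin\frac\lambda2)^{-2}$. In particular $N_{g,1}\ne0$ for every $g$.

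\begin{lemm}\label{lin}
The series $D^aF_g$, $g\ge0$, $a\ge4$, are linearly independent over $\C$.
\end{lemm}
\begin{proof}
Let $\nu$ be the logarithm of the monodromy at $0$. The solutions $\psi_0,\psi_1$ span the image of $\nu^2$, which is Lagrangian because $\nu^4=0$. Hence some element of the Galois group $\Sp(4,\C)$ multiplies both of them by $2$. It fixes ${\cal Y}$ and acts on $\psi_0^{2g-2}{\cal Y}$ by $2^{2g-2}$. By (\ref{weight}), a linear relation therefore splits into relations with fixed $g$.

Such a relation says that $P(d)N_{g,d}=0$ for all $d\geq1$, where $P$ is a polynomial. If $P\ne0$, then $D^4F_g\in\T$ is a polynomial in $q$, and it is not constant because $N_{g,1}\ne0$. This contradicts the first part of Theorem \ref{lambert}.
\end{proof}

Define $H_g$ by
$$\sum_gB_g(q)\Big(2\sin\frac\lambda2\Big)^{2g-2}=\sum_gH_g(q)\lambda^{2g-2}.$$
The passage from $(B_g)$ to $(H_g)$ is a unitriangular linear substitution with constant coefficients, so it is enough to prove the theorem for the $H_g$. Equation (\ref{gv}) reads $F_g(q)=\sum_kk^{2g-3}H_g(q^k)$. M\"obius inversion gives
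$$D^aH_g=\sum_{k\ge1}\mu(k)\,k^{2g-3+a}\,(D^aF_g)(q^k).$$
The sequences $\mu(k)k^w$, $w\ge1$, are tame. Their values at the primes show that they are linearly independent modulo finitely supported sequences. By (\ref{weight}), Lemma \ref{lin} and the second part of Theorem \ref{lambert}, the series $D^aH_g$ with $g\ge0$ and $a\ge4$ are algebraically independent over $\HH$.

Hence, for every $g$, the differential field generated by $H_0,\ldots,H_g$ has differential transcendence degree $g+1$ over the differential field $\HH$. Its $g+1$ generators are therefore differentially independent over $\HH$. \qed

\section{What about values?}\label{values}
An argument known for the exponential function, see Kirby \cite{Ki}, turns Theorem \ref{AS} into a statement about numbers.

\begin{coro}
There is a countable set $\Sigma\subset\Delta$ such that, for all $n\geq1$ and all $q_1,\ldots,q_n\in\Delta\setminus\Sigma$ with pairwise distinct $z(q_k)$,
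$$\trdeg_\Q\Q\big(q_k,t_0(q_k),\ldots,t_6(q_k)\ :\ k\le n\big)\ge7n+1.$$
\end{coro}
\begin{proof}
For each $n$ and each variety $V\subset\C^{8n}$ defined over $\Q$, let $Z_V\subset\Delta^n$ be the analytic set on which $(q_k,t_i(q_k))_{i,k}\in V$. Altogether these sets have countably many irreducible components. Let $\Sigma$ consist of the values of those coordinates which are constant on one of the components.

Given the numbers $q_k$, let $V$ be the $\Q$-Zariski closure of the point $(q_k,t_i(q_k))_{i,k}$, and let $Z$ be a component of $Z_V$ through $(q_1,\ldots,q_n)$. On $Z$ all coordinates are non-constant, and the functions $z(q_k)$ are pairwise distinct. Apply Theorem \ref{AS} on a small chart around a general point of $Z$. The $\tau_k$ contribute at most $\ell$ to the transcendence degree, so $\dim V\ge7n+r\ge7n+1$.
\end{proof}

The choice $q_k=q_1^k$ shows that the bound is attained. The corollary says nothing about algebraic $q$, since these points lie in $\Sigma$. Nesterenko \cite{Ne} proved that $\Q(q,E_2(q),E_4(q),E_6(q))$ has transcendence degree at least $3$ for every $0<|q|<1$. His proof uses the polynomial growth of the Fourier coefficients, and by Lemma \ref{conifold} this fails for the series $t_i$. We leave the corresponding question for their values open.

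\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.
\bibitem{BT} B. Bakker, J. Tsimerman, Functional transcendence of periods and the geometric Andr\'e-Grothendieck period conjecture, arXiv:2208.05182.
\bibitem{BKU} G. Baldi, B. Klingler, E. Ullmo, On the distribution of the Hodge locus, \emph{Invent. Math.} 235 (2024), 441--487.
\bibitem{BH} F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} 95 (1989), 325--354.
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax-Schanuel, I, arXiv:2102.03384.
\bibitem{CEM} J. Cao, M. Elmi, H. Movasati, Hasse-Witt invariants of Calabi-Yau varieties, arXiv:2603.03055.
\bibitem{CGL} H.-L. Chang, S. Guo, J. Li, Polynomial structure of Gromov-Witten potential of quintic 3-folds, \emph{Ann. of Math.} 194 (2021), 585--645; arXiv:1809.11058, Theorem 3.
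\bibitem{FP} C. Faber, R. Pandharipande, Hodge integrals and Gromov-Witten theory, \emph{Invent. Math.} 139 (2000), 173--199.
\bibitem{Gi} A. Givental, Equivariant Gromov-Witten invariants, \emph{Internat. Math. Res. Notices} (1996), 613--663.
\bibitem{Ki} J. Kirby, Exponential algebraicity in exponential fields, \emph{Bull. Lond. Math. Soc.} 42 (2010), 879--890.
\bibitem{KR} C. Krattenthaler, T. Rivoal, Analytic properties of mirror maps, \emph{J. Aust. Math. Soc.} 92 (2012), 195--235.
\bibitem{LLY} B. Lian, K. Liu, S.-T. Yau, Mirror principle I, \emph{Asian J. Math.} 1 (1997), 729--763.
\bibitem{Mo} H. Movasati, Eisenstein type series for Calabi-Yau varieties, arXiv:1007.4181.
\bibitem{Ne} Yu. Nesterenko, Modular functions and transcendence questions, \emph{Sb. Math.} 187 (1996), 1319--1348.
\bibitem{PT} J. Pila, J. Tsimerman, Ax-Schanuel for the $j$-function, \emph{Duke Math. J.} 165 (2016), 2587--2605.
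\bibitem{Ro} M. Rosenlicht, On Liouville's theory of elementary functions, \emph{Pacific J. Math.} 65 (1976), 485--492.
\bibitem{Sc} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, \emph{Invent. Math.} 22 (1973), 211--319.
\bibitem{Us} S. Usui, Generic Torelli theorem for quintic-mirror family, \emph{Proc. Japan Acad. Ser. A} 84 (2008), 143--146.
\bibitem{Zi} A. Zinger, The reduced genus 1 Gromov-Witten invariants of Calabi-Yau hypersurfaces, \emph{J. Amer. Math. Soc.} 22 (2009), 691--737.
\bibitem{Zu} W. Zudilin, Number theory casting a look at the mirror, arXiv:math/0008237.
\end{thebibliography}
\end{document}
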